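\documentclass[aps,prb,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Propagation failure of traveling waves along irrational directions
of a discrete bistable medium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The depinning of plane fronts is studied for a bistable reaction-diffusion
equation on $\Z^d$, in an arbitrary direction $\nu$. The reaction function
either has a jump, or is continuous and made of three linear pieces. We
prove that whenever pinning occurs, the speed $c$ and the distance $\delta$
from the transition satisfy
$\ln(1/\delta)\asymp\min_n\max(|n|,|\nu\cdot n|/c)$, where $n$ runs over the
lattice vectors not parallel to the front. For McKean's function, and for
the three-piece function at weak coupling, an explicit norm makes this
relation asymptotically exact. The logarithmic law known for the chain
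survives only in rational directions. In almost every direction
$c=[\ln(1/\delta)]^{-d+o(1)}$. The amplitude oscillates log-periodically for
quadratic slopes and has a limit distribution for random directions. For
$d\ge3$ there are directions in which the speed vanishes faster than any
prescribed function.
\end{abstract}

\maketitle

\section{Introduction}

Fronts between two stable states of a reaction-diffusion system are used to
model signal conduction in tissue, waves in coupled chemical reactors, and
phase boundaries in crystals. In a medium built from discrete units such a
front may stand still over a whole range of parameters, although one of the
two states is favored. This effect is called {\em propagation failure} or
{\em pinning}. Its standard model is
\begin{equation}
\dot u_n=D\Delta u_n+f(u_n),\qquad
\Delta u_n=\sum_{|e|=1}(u_{n+e}-u_n),
\label{lattice}
\end{equation}
where $n\in\Z^d$, $|n|=\sum_j|n_j|$ and $D>0$. The function $f$ has stable
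zeros at $0$ and $1$ and depends on a parameter $a$. A plane wave
$u_n(t)=U(\nu\cdot n-ct)$ with unit normal $\nu$ satisfies
\begin{equation}
-cU'=D\Delta U+f(U),\qquad
\Delta U(z)=\sum_{|e|=1}[U(z+\nu\cdot e)-U(z)].
\label{wave}
\end{equation}
By a {\em front} we mean a nonincreasing, right-continuous solution with
$U(-\infty)=1$ and $U(\infty)=0$. For $c\ne0$ it is to be Lipschitz and to
solve Eq.~(\ref{wave}) almost everywhere, and for $c=0$ to solve it
everywhere. The shifts in Eq.~(\ref{wave}) generate the group
$\Gamma=\nu\cdot\Z^d$. Its rank $r$ is the dimension over $\mathbb Q$ of the
span of the components of $\nu$. In a {\em rational} direction $r=1$ and
$\Gamma=h\Z$. In all other directions $\Gamma$ is dense, and we call $\nu$
{\em totally irrational} if $r=d$.

The chain, $d=1$, has received most attention. Keener~\cite{Keener} showed
that fronts are pinned at weak coupling, and Zinner~\cite{Zinner} that they
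travel at strong coupling. For smooth $f$, Erneux and Nicolis~\cite{EN}
predicted that $c$ vanishes like the square root of the distance $\delta$
from the transition. Carpio and Bonilla~\cite{CB} developed an asymptotic
theory of this law.

F\'ath~\cite{Fath} found a different behavior for McKean's discontinuous
function~\cite{McKean}, namely $c\simeq1/\ln(1/\delta)$. He reported
numerical evidence for a logarithmic law also when $f$ is continuous and
made of three linear pieces. Standing fronts of the latter chain were
constructed by Elmer~\cite{Elmer}. Pinning is not automatic for continuous
$f$, and it is known to collapse in special cases~\cite{HPS,HSV}.

In higher dimensions the direction matters. Cahn, Mallet-Paret and Van
Vleck~\cite{CMV} solved McKean's model on $\Z^2$ by Fourier transformation.
They showed that the pinning threshold is continuous at irrational
directions and discontinuous at rational ones. Hoffman and
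Mallet-Paret~\cite{HM} proved such a discontinuity along the axes for
generic smooth $f$. In a related setting, Scheel and Tikhomirov~\cite{ST}
derived depinning laws in one-dimensional ergodic media from a reduced
equation for the front position. We know of no earlier result on how the
speed vanishes in an irrational direction of Eq.~(\ref{lattice}) for either
of F\'ath's reaction functions.

In this paper we answer that question for two families. The first is
\begin{equation}
f(u)=\begin{cases}f_0(u)&\text{if }u\le a,\\ f_1(u)&\text{if }u>a,\end{cases}
\qquad 0<a<1,
\label{jump}
\end{equation}
where $f_0,f_1\in C^1[0,1]$, $f_0(0)=f_1(1)=0$ and $-q_2\le f_i'\le-q_1<0$.
McKean's function has $f_0=-u$ and $f_1=1-u$. The second is
\begin{equation}
f(u)=-u+\phi(u-a),\qquad \phi(x)=\min\{1,\max(0,x/w)\},
\label{ramp}
\end{equation}
with $0<w<1$ and $0<a<1-w$. F\'ath's three-piece function has $w=1/2$, his
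parameter being twice our $a$. The two states are balanced at
$a_*=(1-w)/2$. We say that Eq.~(\ref{ramp}) {\em pins} in the direction
$\nu$ if it has a standing front for some $a\ne a_*$.

Our first result holds for Eq.~(\ref{jump}) at every $D$, and for
Eq.~(\ref{ramp}) at every $D$ at which it pins. There is a critical value
$a_-$ at which a standing front exists. Fronts exist for all $0<a<a_-$, and
a front has $c>0$ if and only if $a<a_-$. Put
\[
\delta=a_--a,\qquad L=\ln(1/\delta),\qquad t_n=|\nu\cdot n|/c .
\]
Then every front with sufficiently small $\delta>0$ obeys
\begin{equation}
\frac{m(c)}K\le L\le K\,m(c),\qquad
m(c)=\min_{n\in\Z^d,\ \nu\cdot n\ne0}\max(|n|,t_n).
\label{main}
\end{equation}
Throughout, $K$, $C$ and $b$ are positive constants that may change from
line to line. They depend on $d$, $D$, $\nu$ and on $f_0,f_1$ or $w$, but
not on $a$ or $c$.

Our second result removes the constant $K$. Let $X_t$ be the random walk
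that starts at the origin and jumps to each neighbor at rate $D$. Set
$\pi_t=\Pr(\nu\cdot X_t=0)$ and $H(\xi)=2D\sum_j(\cosh\xi_j-1)$. For
Eq.~(\ref{ramp}) we assume the weak coupling condition below and define
$\lambda>0$ by the equation next to it:
\begin{equation}
\int_0^\infty e^{-t}\pi_t\,dt>w,\qquad
\int_0^\infty e^{-(1+\lambda)t}\pi_t\,dt=w .
\label{weak}
\end{equation}
The condition implies pinning, and it holds in every direction if
$w(1+2dD)<1$. On $\R^d\times\R$ we introduce the norms
\begin{align}
N_q(x,t)&=\max\{\xi\cdot x+\eta t:\ H(\xi)+|\eta|\le q\},\label{Nq}\\
\|(x,t)\|_\lambda&=\min_{s\in\R}\max\{N_1(x,s),\,\lambda|t-s|\}.\label{norm}
\end{align}
For McKean's function $D$ is arbitrary, $\lambda=\infty$ and
$\|\cdot\|_\infty$ stands for $N_1$. In both cases, as $\delta\to0$,
\begin{equation}
L=M(c)+O(\ln M(c)),\qquad
M(c)=\min_{\nu\cdot n\ne0}\|(n,t_n)\|_\lambda .
\label{sharp}
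\end{equation}
Equations (\ref{main}) and (\ref{sharp}) reduce the critical behavior to
the arithmetic of $\nu$. In particular $c\le CL^{-r}$ in every direction,
and $c=L^{-d+o(1)}$ in almost every direction.

Section~\ref{sec:jump} treats the discontinuous function.
Section~\ref{sec:ramp} treats the continuous one, and discusses (A) linear
stability, (B) a criterion for pinning, (C) the critical front, (D) moving
fronts, (E) the escape from the unstable branch, and (F) the speed.
Section~\ref{sec:dir} derives the dependence on the direction, and
Sec.~\ref{sec:sum} collects the conclusions.

\section{Discontinuous reaction function}
\label{sec:jump}

\subsection{Green's function}

The distribution $p_t(n)=\prod_je^{-2Dt}I_{n_j}(2Dt)$ of $X_t$ satisfies
$\sum_np_t(n)e^{\xi\cdot n}=e^{tH(\xi)}$. For $q>0$ and bounded $F$, the
solution of $\dot y=D\Delta y-qy+F$ that is bounded in the past is
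\[
(G_q*F)_n(t)=\sum_k\int_0^\infty G_q(k,s)F_{n+k}(t-s)\,ds,\qquad
G_q(k,s)=e^{-qs}p_s(k).
\]
We need the tails $g_q(n,T)=\int_T^\infty G_q(n,s)\,ds$ for $T\ge0$. We
estimate them by the exponential tilting familiar from large deviation
theory. The function $N_q$ is the support function of a symmetric convex
body, hence a norm. It is even in $x$ and in $t$ separately, and therefore
nondecreasing in $|t|$. The same is true of $\|\cdot\|_\lambda$, whose unit
ball is the sum of that of $N_1$ and a segment on the $t$ axis.

Let $(\xi,\eta)$, with $\eta\ge0$, attain the maximum defining
$N=N_q(n,T)$. For $0<\epsilon\le1$ put $\xi'=(1-\epsilon)\xi$. Convexity
gives $q-H(\xi')\ge\epsilon q+(1-\epsilon)\eta$. Integrating
$p_s(n)\le e^{sH(\xi')-\xi'\cdot n}$, we obtain
\begin{equation}
g_q(n,T)\le(\epsilon q)^{-1}e^{-(1-\epsilon)N}.
\label{gup}
\end{equation}
Suppose that $N_q(n,T_n)\ge R\ge0$ on some set of sites. Take
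$\epsilon=1/(2+R)$ and use
$(1-\epsilon)N_q(n,T_n)\ge(1-2\epsilon)R+\epsilon b|n|$. Summing over the
set yields
\begin{equation}
\sum_n g_q(n,T_n)\le C(1+R)^{d+1}e^{-R}.
\label{gsum}
\end{equation}

For a lower bound, note that $\xi$ maximizes $\xi\cdot n+T[q-H(\xi)]$ subject
to $H(\xi)\le q$. The Lagrange conditions provide $s\ge T$ with
$n=s\nabla H(\xi)$ and $(s-T)[q-H(\xi)]=0$. Hence
\[
N=\xi\cdot n+s[q-H(\xi)]=N_q(n,s),
\]
and $N\ge qs$ because $\xi\cdot\nabla H\ge H$. It follows that $e^NG_q(n,s)$
is the probability of $X_s=n$ under the law tilted by $e^{\xi\cdot X_s}$.

Under that law the $j$th coordinate is a difference of independent Poisson
variables with means $Dse^{\pm\xi_j}$. These means differ by the integer
$n_j$. Thus $X_s=n$ whenever each of the $2d$ variables equals the integer
part of its mean. This value is a mode, so it has probability at least
$b(1+s)^{-1/2}$. We conclude that for some $s\ge T$,
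\begin{equation}
N_q(n,s)=N_q(n,T)=N,\qquad G_q(n,s)\ge b(1+N)^{-d}e^{-N}.
\label{Glow}
\end{equation}
Since $p_{s+t}(n)\ge e^{-2dDt}p_s(n)$, also
\begin{equation}
g_q(n,T)\ge b(1+N)^{-d}e^{-N}.
\label{glow}
\end{equation}

\subsection{Standing and traveling fronts}

As in Refs.~\cite{McKean,Fath,CMV}, we first prescribe which branch of
Eq.~(\ref{jump}) acts at each site, and determine $a$ afterwards. Given a
measurable pattern $\theta_n(t)\in\{0,1\}$, consider
$\dot u=D\Delta u+f_\theta(u)$ for $t\in\R$. Its solutions with values in
$[0,1]$ are the fixed points of
\[
u\mapsto G_{q_2}*[q_2u+f_\theta(u)] .
\]
This map preserves the range $[0,1]$ and contracts the supremum norm by the
factor $1-q_1/q_2$. It is nondecreasing in $u$, and also in $\theta$ because
$q_1\le f_1-f_0\le q_2$. So there is a unique solution $u[\theta]$. It
depends only on the past of $\theta$, and it is monotone in $\theta$.

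If $\theta\le\theta'$ up to time $t$, then $y=u[\theta']-u[\theta]\ge0$
satisfies
\[
-q_2y+q_1(\theta'-\theta)\le\dot y-D\Delta y\le-q_1y+q_2(\theta'-\theta)
\]
up to that time. Therefore
\begin{equation}
q_1G_{q_2}*(\theta'-\theta)\le u[\theta']-u[\theta]
\le q_2G_{q_1}*(\theta'-\theta).
\label{compare}
\end{equation}

For real $c$ and $z$, take $\theta_n(t)=1$ exactly when $z+\nu\cdot n-ct<0$.
By uniqueness and translation invariance the solution has the form
$U_c(z+\nu\cdot n-ct)$. Equation (\ref{compare}) shows that $U_c$ is
nonincreasing and right-continuous, with limits $1$ and $0$, and that
$U_c(z)>U_c(0)$ for $z<0$. Conversely, any front can be translated so that
$U>a$ exactly for $z<0$, and it then equals $U_c$.

Thus a front of speed $c\ne0$ exists if and only if $a=U_c(0)$. Standing
fronts require $a\ge U_0(0)$, and they exist for $U_0(0)\le a<U_0(0^-)$.
This interval has length at least $q_1g_{q_2}(0,0)$.

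For $z=0$ and $t\le0$ the pattern decreases as $c$ increases. By
Eq.~(\ref{compare}), $U_c(0)$ is strictly decreasing in $c$. By dominated
convergence it is continuous on $c\ge0$ and tends to $0$ as $c\to\infty$.
The critical value is therefore $a_-=U_0(0)$.

\subsection{Scaling of the speed}

At site $n$ and time $-s\le0$, the patterns for the speeds $0$ and $c>0$
differ exactly when $\nu\cdot n<0$ and $s\ge t_n$. Hence
\begin{equation}
q_1\sum_{\nu\cdot n<0}g_{q_2}(n,t_n)\le\delta
\le q_2\sum_{\nu\cdot n<0}g_{q_1}(n,t_n).
\label{sandwich}
\end{equation}
We apply Eq.~(\ref{glow}) to the best term on the left, and
Eq.~(\ref{gsum}) on the right. All norms on $\R^{d+1}$ are equivalent, so
\begin{equation}
C^{-1}e^{-Km(c)}\le\delta\le Ce^{-m(c)/K}.
\label{twosided}
\end{equation}
Since $m\ge1$, this gives Eq.~(\ref{main}) for $L\ge1$. In particular
$m(c)\to\infty$ and $c\to0$ as $\delta\to0$.

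For McKean's function $q_1=q_2=1$, and Eq.~(\ref{sandwich}) is an identity.
For $d=2$ it is another form of the relation between $a$ and $c$ found in
Ref.~\cite{CMV}. The same two estimates now give
\[
b(1+M)^{-d}e^{-M}\le\delta\le C(1+M)^{d+1}e^{-M},
\]
which proves Eq.~(\ref{sharp}). For $d=1$ the nearest site dominates the
sum, and we recover F\'ath's formula
$\delta\simeq e^{-1/c}\sqrt{c/(4\pi D)}$.

\section{Continuous reaction function}
\label{sec:ramp}

We now consider Eq.~(\ref{ramp}). With $\kappa=1/w$ and $\theta=\phi(U-a)$,
Eq.~(\ref{wave}) reads
\begin{equation}
(1-D\Delta)U=\theta+cU' .
\label{wave2}
\end{equation}
A front exists for every $a$, by a theorem of Al Haj, Forcadel and
Monneau~\cite{AFM}. For Eq.~(\ref{wave}) their theorem asks that $f$ be
Lipschitz, negative on $(0,u_*)$, positive on $(u_*,1)$, and $C^1$ near $u_*$
with $f'(u_*)>0$. It gives a monotone solution for some $c$, classical if
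$c\ne0$ and valid almost everywhere if $c=0$. In the latter case we pass to
right limits.

The pattern $\theta$ can no longer be prescribed. The sites on the unstable
branch $a<u<a+w$ fill a slab $\nu\cdot n\in W$, and we call the interval $W$
a {\em window}.

\subsection{Stability of a window}
\label{sec:window}

For functions on $\Gamma$ define
\[
A_W=1-D\Delta-\kappa1_W,
\]
and let $E(W)$ be the bottom of its spectrum in $\ell^2(\Gamma)$. This number
decreases as $W$ grows. It is invariant under reflection of $W$ and under
translations by $\Gamma$. The kernel of $e^{-tA_W}$ is positive and
symmetric, and at most $e^{\kappa t}$ times the transition probability of
$\nu\cdot X_t$. We use three facts of a kind familiar from Schr\"odinger
operators.

(i) {\em If $y>0$ and $A_Wy\ge\epsilon y$, then $E(W)\ge\epsilon$.} Indeed,
on each bond
\[
2\chi(\gamma)\chi(\gamma')\le\chi(\gamma)^2\frac{y(\gamma')}{y(\gamma)}
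+\chi(\gamma')^2\frac{y(\gamma)}{y(\gamma')},
\]
so $\langle\chi,A_W\chi\rangle\ge\sum\chi^2(A_Wy)/y$ for finitely supported
$\chi$.

(ii) {\em Uniformly on $\Gamma$, $e^{-tA_W}1\le C(1+t)^de^{-E(W)t}$.} Each
entry of the kernel is at most $e^{-E(W)t}$, and at most $C(1+t)^d$ points
can be reached in $Kt$ jumps. The other points contribute at most
$e^{\kappa t}$ times the probability of more than $Kt$ jumps, which is at
most $e^{-E(W)t}$ for large $K$. In particular, if $E(W)>0$ then $A_W$ has a
positive bounded inverse on $\ell^\infty(\Gamma)$ and on $\ell^1(\Gamma)$.

(iii) {\em If $E(W)\ge0$ and $A_W\psi=1$ for a bounded $\psi$, then
$E(W)>0$.} Put $\epsilon=1/\sup|\psi|$ and $\psi_-=\max(-\psi,0)$. We have
$A_W\psi_-\le-1$ where $\psi<0$, and $A_W\psi_-\le0$ elsewhere. Hence
$A_W\psi_-\le-\epsilon\psi_-$ and $e^{-tA_W}\psi_-\ge e^{\epsilon t}\psi_-$.
By (ii) this forces $\psi_-=0$. Then $(1-D\Delta)\psi\ge1$, so $\psi\ge1$,
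and (i) gives $E(W)\ge\epsilon$.

\subsection{Steady states and a criterion for pinning}

We shall show that pinning occurs if and only if there is an
$\ell\in\Gamma$, $\ell\ge0$, with
\begin{equation}
E([-\ell,0))>0>E([-\ell,0]).
\label{gap}
\end{equation}
In words, a stable window must become unstable when its end point is added.
Here we prove necessity. Sufficiency follows in Sec.~\ref{sec:crit}.

Let $U$ be a standing front, and let $\rho=-d\theta$, a probability measure
with compact support. Denote by a bar the mean of the two one-sided limits.
The operator $(1-D\Delta)^{-1}$ is convolution with the law of a symmetric
random variable $Y$, which charges every point of $\Gamma$. Take $Y_1,Y_2$
with law $\rho$, all three variables being independent. By symmetry,
\[
\int\bar U\,d\rho=\Pr(Y_1>Y_2+Y)+\tfrac12\Pr(Y_1=Y_2+Y)=\tfrac12 .
\]
Likewise $\int\bar\theta\,d\rho=1/2$. This gives a discrete form of
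Maxwell's equal area rule,
\begin{equation}
\int(\bar U-a-w\bar\theta)\,d\rho=a_*-a .
\label{maxwell}
\end{equation}

Now assume that pinning occurs. Reflection combined with $U\to1-U$ replaces
$a$ by $\tilde a=1-w-a$, so we may take $a<a_*$. If $\Gamma=h\Z$, we replace
$U(z)$ by $U(h\lfloor z/h\rfloor)$, which is again a standing front. We
translate $U$ so that the convex hull of the support of $\rho$ is
$[-\ell,0]$. In the rational case $\ell\in\Gamma$ by construction.

The quantity $U-a-w\theta$ is positive only where $U>a+w$, whereas
$U\le a+w$ for $z\ge-\ell$. So Eq.~(\ref{maxwell}) forces $\rho$ to have an
atom at $-\ell$, with $U(-\ell^-)>a+w$. Here $-\ell^-$ denotes the left limit
at $-\ell$.

For $\gamma\in\Gamma$, let $J(\gamma)$ and $j(\gamma)$ be the downward jumps
of $U$ and $\theta$ at $\gamma-\ell$. They are summable and satisfy
$(1-D\Delta)J=j$ and $0\le j\le\kappa J$. Moreover $j=0$ outside $[0,\ell]$,
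$j=\kappa J$ on $(0,\ell)$, and $0<j(0)<\kappa J(0)$. Hence $J>0$, and
\[
A_{(0,\ell)}J=j\,1_{\{0,\ell\}}\ge0,\qquad
\langle J,A_{[0,\ell]}J\rangle<0 .
\]
By (i), $E((0,\ell))\ge0>E([0,\ell])$.

Suppose first that $\Gamma$ is dense. Any finite subset of $[0,\ell)$ is
moved into $(0,\ell)$ by a small element of $\Gamma$. Translating finitely
supported test functions, we find $E([0,\ell))\ge0$. Since $E([0,\ell])<0$,
the end point $\ell$ must belong to $\Gamma$.

In both cases, then, $\ell\in\Gamma$. With $W=[-\ell,0)$ we have
$\theta=1_{z<-\ell}+\kappa(U-a)1_W$, that is,
\begin{equation}
A_W(U-a)=1_{z<-\ell}-a .
\label{linear}
\end{equation}
The reflected front $\tilde U(z)=1-U((-\ell-z)^-)$ has the same window, and
it obeys Eq.~(\ref{linear}) with $\tilde a$ in place of $a$. Therefore
\[
\psi=\frac{(U-a)-(\tilde U-\tilde a)}{\tilde a-a}
\]
is a bounded solution of $A_W\psi=1$. By (iii), $E(W)\ne0$. If $E(W)>0$,
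Eq.~(\ref{gap}) holds, and this settles the dense case.

There remains the case $\Gamma=h\Z$ with $E(W)<0$, in which $\ell\ge h$. If
$E((0,\ell))$ were zero, it would be an isolated eigenvalue with a positive
eigenvector $\chi$, because the window contains finitely many points. We
would get the contradiction
$0=\langle\chi,A_{(0,\ell)}J\rangle\ge\chi(0)j(0)>0$. Hence
$E((0,\ell))>0>E([0,\ell))$, which is Eq.~(\ref{gap}) for $\ell-h$.

The criterion is easily checked in several situations. Under
Eq.~(\ref{weak}), the function
\begin{equation}
\chi(\gamma)=\int_0^\infty e^{-(1+\lambda)t}\Pr(\nu\cdot X_t=\gamma)\,dt
\label{chi}
\end{equation}
satisfies $A_{\{0\}}\chi=-\lambda\chi$, so Eq.~(\ref{gap}) holds with
$\ell=0$. In a rational direction $E([0,kh])$ tends to $1-\kappa<0$ as
$k\to\infty$, and it increases strictly with $D$. The criterion therefore
fails for at most countably many $D$.

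Windows with $\ell>0$ occur in irrational directions too. Let
$\ell=\min_j|\nu_j|>0$ and $(2d-1)D<\kappa-1<2dD-4d^2D^2$. The test function
$1_{\{-\ell,0\}}$ gives the second inequality in Eq.~(\ref{gap}). The
half-open window contains no two neighbors, so its quadratic form is at
least $(1+2dD-\kappa)x^2-4dDxy+y^2$, where $x$ and $y$ are the norms inside
and outside the window. This gives the first inequality.

\subsection{Front shape at the transition point}
\label{sec:crit}

From now on we assume Eq.~(\ref{gap}) and write $W=[-\ell,0)$. The reflected
window $(-\ell,0]$ is stable as well. So we can define a positive summable
function $J$, and from it a profile $S$, by
\[
A_{(-\ell,0]}J=1_{\{-\ell\}},\qquad
\beta=\Big(\sum_\gamma J(\gamma)\Big)^{-1},\qquad
S(z)=\beta\sum_{\gamma>z}J(\gamma),\qquad a_-=S(0).
\]
Put $\Theta=(1-D\Delta)S$. Summing the equation for $J$ over $\gamma>z$, we
see that $\Theta$ is constant for $z<-\ell$ and drops by $\beta$ at $-\ell$.
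Since $S(-\infty)=1$,
\[
\Theta(z)=\begin{cases}
1&\text{if }z<-\ell,\\
\kappa[S(z)-a_-]&\text{if }-\ell\le z\le0,\\
0&\text{if }z\ge0,\end{cases}
\qquad\Theta(-\ell)=1-\beta .
\]
Next, $A_{[-\ell,0]}J=[1-\kappa J(-\ell)]1_{\{-\ell\}}$. By (i) and
Eq.~(\ref{gap}) this cannot be nonnegative, so $\kappa J(-\ell)>1$. Hence
\[
\kappa[S(-\ell^-)-a_-]=1-\beta+\kappa\beta J(-\ell)>1 .
\]
It follows that $0<a_-<1-w$ and $\Theta=\phi(S-a_-)$ everywhere. Thus $S$ is
a standing front at $a=a_-$. Equation (\ref{maxwell}) gives
$a_*-a_-=\frac12\beta[S(-\ell^-)-a_--w]>0$, so Eq.~(\ref{gap}) implies
pinning.

No front with $c\le0$ exists for $a<a_-$. Suppose that $U$ is one, and
translate it so that $\inf\{z:U(z)<a+w\}=-\ell$. Then $\theta=1$ for
$z<-\ell$, and $\theta\ge\max\{0,\kappa(U-a)\}$ for $z\ge-\ell$. Also
$(1-D\Delta)U\ge\theta$ by Eq.~(\ref{wave2}). Because $S(0)=a_-$, the bounded
function $y=(U-a)-(S-a_-)$ on $\Gamma$ satisfies both
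\[
A_Wy\ge\delta>0\qquad\text{and}\qquad A_{[-\ell,0]}y\ge\delta .
\]
The first inequality and (ii) give $y>0$. The second inequality and (i) then
contradict Eq.~(\ref{gap}).

\subsection{Moving fronts}

Let $U$ be a front with $c>0$, and allow $\delta=a_--a$ to have either sign
for the moment. We translate $U$ so that $U>a$ exactly for $z<0$. Then
$a<U<a+w$ exactly on some interval $(z_1,0)$. Set
$u_n(t)=U(\nu\cdot n-ct)$ and $\theta_n(t)=\phi(u_n(t)-a)$. Choose $n_0$ with
$\nu\cdot n_0=-\ell$, taking $n_0=0$ if $\ell=0$, and define
\[
T=\max\{0,(|z_1|-\ell)/c\},\qquad T_k=\max\{0,t_k-T\}.
\]
The origin enters the unstable branch at time $0$, and the site $n_0$ has
left it by time $T$.

The deviation $y_n(t)=[S(\nu\cdot n)-a_-]-[u_n(t)-a]$ has $y_0(0)=0$ and
obeys
\[
\dot y_n=D\Delta y_n-y_n-\delta+\Theta(\nu\cdot n)-\theta_n .
\]
Consider times $t\le0$. The difference $\Theta-\theta_n$ vanishes for
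$\nu\cdot n\ge0$. For $\nu\cdot n\in W$ it equals $\mu_n(t)y_n$ with
$0\le\mu_n\le\kappa$, because $\phi$ is nondecreasing with slope at most
$\kappa$. For $\nu\cdot n<-\ell$ it equals $F_n=1-\theta_n\ge0$. We set $\mu$
and $F$ to zero elsewhere, and let $\mathcal G$ be the Green's operator of
$\partial_t-D\Delta+1-\mu$.

The kernel of $\mathcal G$ is at least $G_1$. It is at most the kernel
$P_s(n,n')$ on $\Z^d$ obtained by replacing $\mu_n$ with
$\kappa1_W(\nu\cdot n)$. By (ii), $\sum_{n'}P_s(n,n')\le Ce^{-E(W)s/2}$. Also
$P_s(0,n)\le e^{\kappa s}p_s(n)\le e^{Cs-|n|}$. A weighted geometric mean of
these two bounds gives
\[
P_s(0,n)\le Ce^{-b(s+|n|)} .
\]
Moreover $1\le\mathcal G1\le B$ for a constant $B$. Since $y$ is bounded, we
have $y=\mathcal G(F-\delta)$, and therefore
\begin{equation}
\delta\,(\mathcal G1)_0(0)=(\mathcal GF)_0(0).
\label{balance}
\end{equation}
The right side is positive, so $c>0$ implies $a<a_-$. This identifies $a_-$
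as the critical value. It also follows that $y\ge-B\delta$.

Each site with $\nu\cdot n<-\ell$ can be written as $n=n_0+k$ with
$\nu\cdot k<0$, and then $F_n(-s)=1-\theta_{n_0}(t_k-s)$. This vanishes for
$0\le s<T_k$, so
\begin{equation}
\delta\le C\sum_{\nu\cdot k<0}e^{-b(|k|+T_k)} .
\label{dup}
\end{equation}
On the other hand, $y\ge-B\delta$ gives
$\theta_{n_0}(0)\le1-\beta+\kappa B\delta$. For small $\delta$ we thus have
$F_n(-s)\ge\beta/2$ when $s\ge t_k$. Hence
\begin{equation}
\delta\ge\frac{\beta}{2B}\,g_1(n_0+k,t_k)\qquad\text{whenever }\nu\cdot k<0 .
\label{dlow}
\end{equation}

\subsection{Escape from the unstable branch}

The two bounds differ by the time $T$, which is not known and need not stay
bounded. We control its effect by observing that a site on the unstable
branch amplifies every signal it receives.

The velocity $v_n(t)=\dot u_n(t)\ge0$ is bounded uniformly in $a$ and $c$. It
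satisfies $\dot v=D\Delta v-v+\dot\theta$ almost everywhere, with
$\dot\theta\ge0$. For $\nu\cdot k<0$ and $s>0$ this gives
\begin{equation}
v_n(t+s)\ge G_1(k,s)\,v_{n+k}(t)=G_1(k,s)\,v_n(t+t_k).
\label{harnack}
\end{equation}
The time $t_k$ can be arbitrarily large and $v_n\not\equiv0$, so $v>0$
everywhere.

Since $E([-\ell,0])<0$, there are $\lambda>0$ and a summable $\chi\ge0$,
$\chi\not\equiv0$, with $A_{[-\ell,0]}\chi\le-\lambda\chi$. One may take the
Dirichlet ground state on a large finite subset of $\Gamma$, extended by
zero. Under Eq.~(\ref{weak}) we take Eq.~(\ref{chi}) instead, so that
$\lambda$ has its earlier meaning. As $v_n$ depends only on
$\gamma=\nu\cdot n$, we can form
\[
Z(t)=\sum_{\gamma\in\Gamma}\chi(\gamma)\,v_\gamma(t)>0 .
\]
For $0<t<T$ all sites with $\gamma\in[-\ell,0]$ are on the unstable branch,
where $\dot\theta=\kappa v$. Thus $\dot v\ge-A_{[-\ell,0]}v$ and
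$\dot Z\ge\lambda Z$, so that
\begin{equation}
Z(t)\le e^{-\lambda(T-t)}Z(T),\qquad0\le t\le T .
\label{growth}
\end{equation}

Equation (\ref{harnack}) also holds for $Z$. Let $T_k\le s\le t_k$, so that
$T-t_k+s\in[0,T]$. Then
\[
G_1(k,s)Z(T)\le Z(T-t_k+s)\le e^{-\lambda(t_k-s)}Z(T).
\]
We conclude that $G_1(k,s)\le e^{-\lambda(t_k-s)}$ for all $s\ge T_k$, the
case $s>t_k$ being trivial.

Now put $N=N_1(k,T_k)$, and take $s\ge T_k$ from Eq.~(\ref{Glow}). Then
$N_1(k,s)=N$ and $\lambda(t_k-s)\le N+C\ln(2+N)$. Using $\min(s,t_k)$ in the
definition (\ref{norm}), we obtain $\|(k,t_k)\|_\lambda\le N+C\ln(2+N)$.
With $M=M(c)$ as in Eq.~(\ref{sharp}), it follows that
\begin{equation}
N_1(k,T_k)\ge M-C\ln(2+M)\qquad\text{whenever }\nu\cdot k<0 .
\label{key}
\end{equation}

\subsection{Scaling of the speed}

By the equivalence of norms, $M\asymp m(c)$, and Eq.~(\ref{key}) gives
$|k|+T_k\ge b\,m(c)-C$. We apply this to one half of the exponent in
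Eq.~(\ref{dup}) and use the other half to sum over $k$. The result is
$\delta\le Ce^{-m(c)/K}$. In Eq.~(\ref{dlow}) we choose a $k$ that attains
$m(c)$ and use Eq.~(\ref{glow}). This proves Eq.~(\ref{twosided}) for small
$\delta$, and hence Eq.~(\ref{main}), at every coupling at which pinning
occurs.

To prove Eq.~(\ref{sharp}), assume Eq.~(\ref{weak}). Then $\ell=0$, $W$ is
empty, and $\mathcal G$ is convolution with $G_1$. The function
$\sigma(t)=\theta_0(t)$ rises from $0$ to $1$ during $[0,T]$, and
Eq.~(\ref{balance}) becomes
\begin{equation}
\delta=\sum_{\nu\cdot k<0}\int_0^\infty G_1(k,s)\,[1-\sigma(t_k-s)]\,ds .
\label{exact}
\end{equation}
Thus $\delta\le\sum_kg_1(k,T_k)$. Equations (\ref{gsum}) and (\ref{key}) give
$L\ge M-C\ln M$ for small $\delta$. For the opposite inequality we
distinguish two cases.

Suppose that $T\ge M/\lambda$. On $(0,T)$ we have
$\dot\sigma=\kappa v_0\le\kappa Z/\chi(0)$, and $Z(T)\le C$. So
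Eq.~(\ref{growth}) gives $\sigma(t)\le Ce^{-\lambda(T-t)}$, and there is a
constant $C_0$ such that $\sigma(t)\le1/2$ for $t\le T-C_0$. Let $k$ attain
$M$, with $\nu\cdot k<0$. By Eq.~(\ref{norm}) there is an $s_0\ge0$ with
$N_1(k,s_0)\le M$ and $t_k-s_0\le M/\lambda\le T$. Equations (\ref{exact})
and (\ref{glow}) then give
\[
\delta\ge\tfrac12g_1(k,s_0+C_0)\ge b(1+M)^{-d}e^{-M},
\]
because $N_1(k,s_0+C_0)\le M+C_0$.

Suppose instead that $T<M/\lambda$. For $0\le t\le T$ we have
$w\sigma(t)=\delta+u_0(t)-S(0)$, and $u-S=G_1*(\theta-\Theta)$. The sites
with $\nu\cdot n<0$ make a nonpositive contribution. Hence
\[
w\sigma(t)\le\delta+\sum_{\nu\cdot n\ge0}\int_0^\infty
G_1(n,s)\,\sigma(t-s-t_n)\,ds .
\]
Let $\lambda'=\lambda+1/M$ and $Q=\sup_{t\le T}e^{-\lambda't}\sigma(t)$,
which is finite. Then
\[
wQ\le\delta+Q\Big[\int_0^\infty e^{-(1+\lambda')s}\pi_s\,ds
+\sum_{\nu\cdot n>0}e^{-\lambda t_n}g_1(n,0)\Big].
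\]
By Eq.~(\ref{weak}) the integral is at most $w-b/M$. By Eq.~(\ref{gup}) the
sum is at most $Ce^{-m(c)/K}$, which is less than $b/(2M)$ for small
$\delta$. Therefore
\[
\delta\ge\frac{bQ}{2M}\ge\frac b{2M}e^{-\lambda'T}
\ge\frac b{2M}e^{-M-1/\lambda}.
\]
In both cases $L\le M+C\ln M$, which completes the proof of
Eq.~(\ref{sharp}).

\section{Dependence on the direction}
\label{sec:dir}

In this section $f$ is given by Eq.~(\ref{jump}), or by Eq.~(\ref{ramp}) in
a direction in which it pins. When $\nu$ ranges over a set of directions, we
assume for Eq.~(\ref{ramp}) that $w<\int_0^\infty e^{-t}p_t(0)\,dt$. Then
Eq.~(\ref{weak}) holds in every direction.

\subsection{Critical exponents}

Let $\omega(R)$ be the smallest nonzero value of $|\nu\cdot n|$ with
$|n|\le R$. Clearly $m(c)\le R$ if and only if $\omega(R)\le cR$. After
enlarging $K$, Eq.~(\ref{main}) can therefore be solved for the speed:
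\begin{equation}
\frac{\omega(KL)}{KL}\le c\le\frac{K\,\omega(L/K)}{L}.
\label{speed}
\end{equation}

The pigeonhole principle, applied to $r$ rationally independent components
of $\nu$, gives $\omega(R)\le CR^{1-r}$. Hence $c\le CL^{-r}$ in every
direction. Moreover,
\begin{equation}
c\asymp L^{-r}\quad\Longleftrightarrow\quad
\inf_{\nu\cdot n\ne0}|n|^{r-1}|\nu\cdot n|>0 .
\label{bad}
\end{equation}
The condition on the right says that $\nu$ is badly approximable. It holds
when the components of $\nu$ span, up to a common factor, a real number
field of degree $r$. Indeed, after rescaling, a nonzero $\nu\cdot n$ has
field norm at least $1$ in modulus, while its other $r-1$ conjugates are
$O(|n|)$.

For a rational direction Eq.~(\ref{bad}) gives $c\asymp1/L$. Where
Eq.~(\ref{sharp}) applies, the identity
$\|(0,t)\|_\lambda=|t|/(1+1/\lambda)$ refines this to
$c\simeq h/[(1+1/\lambda)L]$. This agrees with both of F\'ath's findings for
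the chain.

If the ratios of the components are algebraic, Schmidt's
theorem~\cite{Schmidt} gives $\omega(R)\ge b_\epsilon R^{1-r-\epsilon}$ for
every $\epsilon>0$. Hence $c=L^{-r+o(1)}$.

The directions with $|\nu\cdot n|<\eta$ form a set of measure $O(\eta/|n|)$.
The Borel--Cantelli lemma thus gives
$\omega(R)\ge bR^{1-d}(\ln R)^{-1-\epsilon}$ for almost every $\nu$, every
$\epsilon>0$ and large $R$. In almost every direction, therefore,
\begin{equation}
\frac{b}{L^d(\ln L)^{1+\epsilon}}\le c\le\frac C{L^d}.
\label{typical}
\end{equation}

Exceptional directions can be much slower. Let $d\ge3$, and let $\Psi$ be
any continuous, strictly increasing function with $\Psi(0)=0$. We use
Khintchine's theorem on singular linear forms~\cite{Khin}. It provides a
dense set of $x\in\R^{d-1}$, with $1,x_1,\dots,x_{d-1}$ rationally
independent, such that for every large $R$
\[
\operatorname{dist}(k\cdot x,\Z)\le\Psi(e^{-R^2})
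\quad\text{for some }k\in\Z^{d-1},\ 0<\max_i|k_i|<R .
\]
For $\nu$ parallel to $(x,1)$ this gives $\omega(CR)\le\Psi(e^{-R^2})$.
Taking $R=\sqrt L$ and using Eq.~(\ref{speed}), we find
\begin{equation}
c\le\Psi(\delta)\qquad\text{for all sufficiently small }\delta .
\label{singular}
\end{equation}
This cannot happen in the plane. There the theory of continued fractions
gives $\limsup R\,\omega(R)>0$, so that $\limsup cL^2>0$ in every irrational
direction.

\subsection{Quadratic directions}

In the rest of this section we consider the cases covered by
Eq.~(\ref{sharp}). Fix a vector $\zeta$ with $\nu\cdot\zeta=1$, and put
$n^\perp=n-(\nu\cdot n)\zeta\in\nu^\perp$. Since $|n-n^\perp|\le Cct_n$, we
have
\begin{equation}
M(c)=[1+O(c)]\,\tilde M(c),\qquad
\tilde M(c)=\min_{\nu\cdot n\ne0}\|(n^\perp,\nu\cdot n/c)\|_\lambda .
\label{tilde}
\end{equation}

Let $d=2$, and let $\nu_1/\nu_2$ be a quadratic irrational. Multiplication
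of $\Gamma$ by a suitable unit of the quadratic field defines a matrix
$\Omega\in SL(2,\Z)$ with $\nu\cdot\Omega n=\nu\cdot n/\alpha$, where
$\alpha>1$. This matrix acts on $\nu^\perp$ as multiplication by $\alpha$.
Choose for $\zeta$ its other eigenvector. Then
$(\Omega n)^\perp=\alpha n^\perp$, and the substitution $n\to\Omega n$ gives
$\tilde M(c/\alpha^2)=\alpha\tilde M(c)$. Therefore
\begin{equation}
\sqrt c\,L=\Phi(\ln c)+O\big(\sqrt c\,\ln(1/c)\big),
\label{periodic}
\end{equation}
where $\Phi(\ln c)=\sqrt c\,\tilde M(c)$ is positive and continuous, and
$\Phi$ has period $2\ln\alpha$.

The function $\Phi$ is not constant. Locally, $\tilde M$ is the minimum of
finitely many convex functions of $1/c$. Each of them can agree with a given
positive multiple of the strictly concave function $\sqrt{1/c}$ at no more
than two points. Hence $cL^2$ has no limit, and oscillates log-periodically.

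\subsection{Random directions}

Let $d\ge2$, and let $\nu$ have a density on the sphere. Almost surely it is
totally irrational, so $\pi_t=p_t(0)$ and $\lambda$ is not random. Since $M$
is even in $\nu$, we may assume $\nu=\nu_d(x,1)$ with $\nu_d>0$. We take
$\zeta=(0,\dots,0,1/\nu_d)$ and write $n=(n',n_d)$. Then
$c^{1/d}\tilde M(c)$ is the length of the shortest nonzero vector of the
unimodular lattice
\[
\Lambda_{x,c}=\big\{\big(c^{1/d}n',\;c^{1/d-1}(x\cdot n'+n_d)\big):
n\in\Z^d\big\}.
\]
Lengths are measured with $\|\cdot\|_\lambda$ after applying the map
$(y',y_d)\mapsto((y',-x\cdot y'),\nu_dy_d)$. This map takes $\R^d$ onto
$\nu^\perp\times\R$ and preserves volume.

We now use the equidistribution of expanding horospheres~\cite{MS}. It
states that if $x$ has a density, then $(x,\Lambda_{x,c})$ converges in law
to $(x,\Lambda)$ as $c\to0$. Here $\Lambda$ is independent of $x$ and has
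the invariant probability distribution on unimodular lattices. The shortest
length is a continuous function of the pair. Hence $c^{1/d}M(c)$ converges
in law to
\[
\Xi=\min\{\|y\|_\lambda:\ y\in\Lambda,\ y\ne0\},
\]
where $\Lambda$ is now a random unimodular lattice in $\nu^\perp\times\R$. By
Siegel's mean value theorem~\cite{Siegel}, $\Xi$ has no atoms.

To pass to fixed $\delta$, let $s>0$ and $c_s=sL^{-d}$. The function $M$ is
nonincreasing, and $M(c)=[1+o(1)]L$ for almost every $\nu$. So $c\le c_s$
implies $c_s^{1/d}M(c_s)\le s^{1/d}+o(1)$, while $c>c_s$ implies
$c_s^{1/d}M(c_s)\ge s^{1/d}-o(1)$. We conclude that
\begin{equation}
\lim_{\delta\to0}\Pr(cL^d\le s)=\Pr(\Xi^d\le s).
\label{limitlaw}
\end{equation}

For $d=2$, let $\mathcal A(\nu)$ be the area of the unit ball in
$\nu^\perp\times\R$. A symmetric convex body of area less than $2$ contains
at most one pair $\pm y$ of primitive vectors of $\Lambda$. By Siegel's
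theorem their mean number is $6/\pi^2$ times the area. So for
$s<2/\max\mathcal A$ the limit in Eq.~(\ref{limitlaw}) equals
$3s\langle\mathcal A\rangle/\pi^2$, where the average is over $\nu$.

\section{Summary and discussion}
\label{sec:sum}

We have determined how the speed of a plane front vanishes at the pinning
transition, in every dimension and direction, for two families of nonsmooth
bistable functions. For a jump between two decreasing branches,
Eq.~(\ref{main}) holds at all couplings. For the continuous three-piece
function it holds whenever there is pinning, and Eq.~(\ref{gap}) is a
necessary and sufficient condition for that.

The mechanism is the same in both families. A site $n$ behind the front
switches a time $t_n$ before the origin does. When the origin is due to
switch, the part of that event's influence which has not yet arrived is
exponentially small in $\max(|n|,t_n)$. The largest of these remainders must
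balance $\delta$.

In a rational direction $t_n\ge h/c$, and one obtains the logarithmic law of
the chain. In an irrational direction there are distant sites that switch at
almost the same moment as the origin, and these control the speed. The
result is the exponent $r$ in Eq.~(\ref{bad}), the typical behavior in
Eq.~(\ref{typical}), and the arbitrarily slow fronts of
Eq.~(\ref{singular}). Even when the exponent exists, the amplitude need not
converge, as Eq.~(\ref{periodic}) shows.

Three questions are not settled here. For nonlinear branches, and for
windows with $\ell>0$, we have obtained the order of $L$ but not its
constant. In irrational directions the constant should involve the decay
rates of a quasiperiodic operator along the front. We have also not decided
for which large $D$ the criterion (\ref{gap}) holds in an irrational
direction. Finally, our arguments use the jump or the corner of $f$ in an
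essential way, and they do not cover smooth reaction functions.

\end{document}
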